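# Joint Replenishment with Stationary Demand is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Joint Replenishment Problem, several commodities are consumed at constant rates. Each has its own ordering and holding costs, and a shared fee is paid whenever at least one of them is ordered. The goal is to minimize the long-run average cost. The known hardness results for this model assume that each commodity is reordered at a fixed interval, and the complexity of the unrestricted problem has remained open.

We prove that the unrestricted problem is PSPACE-complete in discrete time and PSPACE-hard in continuous time. The same holds over a finite horizon written in binary. The proof adapts an idea from the recent PSPACE-completeness of Pinwheel Scheduling: a nearly periodic job can store information in its position within a day. Our reduction starts from quantified Boolean formulas and passes through a lattice path problem and a timetable made of arithmetic progressions through the origin. All commodities but one are forced to follow this timetable, and the last one carries out the computation.

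## 1 Introduction

A firm stocks several commodities, each of which is used up at a constant rate. An order of commodity $i$ that lasts for $x$ time units costs $K_i+H_ix^2$, where the first term pays for the order and the second for storage. Every moment at which something is ordered costs a further $K_0$, however many commodities take part. The *Joint Replenishment Problem* (JRP) asks for order times that minimize the cost per unit of time over an infinite horizon.

On its own, commodity $i$ would be ordered every $T_i=\sqrt{K_i/H_i}$ time units. Up to a term that no policy can influence, an interval of length $x$ costs $H_i(x-T_i)^2$. The shared fee can make uneven intervals worthwhile. Suppose that two commodities are ordered at the multiples of $3$ and of $4$, and that a third, with $T_i=5$ and $H_i=1$, may only join these orders. Its best fixed interval is $6$, with penalty $1/6$ per time unit. Repeating the pattern $0,4,9,15,20,24$ lowers the penalty to $1/8$.

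**Complexity status.** Roundy showed that power-of-two policies come within about two percent of the best unrestricted policy [17]; see also [13]. Lower bounds came much later, and they concern policies with one fixed interval per commodity. Schulz and Telha proved that optimizing such policies is as hard as factoring [18, 19]. Cohen-Hillel and Yedidsion proved strong NP-hardness for integer intervals [7], and Tuisov and Yedidsion for real intervals [23]. A fixed-interval policy is described by one number per commodity. An unrestricted policy has no such description, and we know of no published hardness result for unrestricted policies with stationary demand.

**Our result.** We determine the complexity of the problem in discrete time, and obtain the same lower bound in continuous time.

**Theorem 1.1.** *Given a JRP instance with stationary demand and costs in binary, and a bound $V$, deciding whether the optimal average cost is at most $V$ is PSPACE-complete in discrete time and PSPACE-hard in continuous time, under polynomial-time many-one reductions.*

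The theorem limits what any structural description of optimal policies can achieve.

**Corollary 1.2.** *Unless NP = PSPACE, no family of discrete-time policies with polynomial-size descriptions and polynomial-time computable average costs contains an optimal policy for every instance.*

Two related questions have the same complexity.

**Theorem 1.3.**

(a) *Approximating the continuous-time optimum within a factor $1+2^{-p}$, with $p$ in unary, is PSPACE-hard and can be done in polynomial space.*

(b) *Over a finite horizon written in binary, the problem of Theorem 1.1 is PSPACE-complete in discrete time and PSPACE-hard in continuous time.*

Our instances have polynomially many commodities, but their costs are exponentially large and the relative gap is exponentially small. We do not prove hardness for unary costs, or an upper bound for the exact comparison in continuous time.

### 1.1 A note on uneven intervals

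Fotakis, Kanellopoulos, Mitropoulos, Pagourtzis, Papadimitriou, Pergaminelis, and Tolias recently proved that Pinwheel Scheduling is PSPACE-complete [9]. They divide time into days and hours. Rigid jobs, tied together by private prime factors of their periods, generate a calendar of available hours. Jobs with a little slack move through this calendar, and their hours serve as memory. We follow this plan, although we use none of their theorems.

The main obstacle is that the interaction has the opposite sign. Pinwheel jobs must avoid each other, and this pushes them into prescribed offsets. Commodities gain by coinciding, so rigid commodities all pass through a common point and no offset can be prescribed. Our calendar must therefore be found inside a union of progressions *through the origin*. We find it among fractions with nearly equal denominators. The moving commodity may roam anywhere on the time axis, so we must also show that it has nowhere better to go.

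### 1.2 Technical overview

The proof is a chain of three reductions:
$$\text{QBF}\ \longrightarrow\ \text{Gated Path}\ \longrightarrow\ \text{tight sequences in a timetable}\ \longrightarrow\ \text{JRP}.$$

**Step 1: QBF to Gated Path (Section 3).** A lattice path moves up or down by one hour each day, through a pattern that repeats every week. Some points are gates, which open only when the week number has a given residue modulo a prime. The path follows one of polynomially many lanes. The gates present it with one truth assignment per week, and its lane records the progress of a depth-first evaluation of the formula.

**Step 2: building the timetable (Section 4).** Each point of the weekly pattern becomes one progression. Two anchor progressions share private factors with all the others, which makes the synchronous placement the only cheap one. A congruence excludes all differences strictly between two special step lengths, which we call *tight*. A determinant argument shows that a long sequence of tight steps traces a dilated copy of the pattern, and the pattern is designed to admit no proper dilation.

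**Step 3: from the timetable to JRP (Section 5).** Each progression becomes a commodity with a very steep cost. One further commodity has a quadratic penalty that vanishes at the two tight lengths. If the formula is false, this commodity must regularly take a step that is not tight or pay for an order of its own.

### 1.3 Related work

**Approximation.** Approximation schemes for stationary demand over a finite horizon were given by Segev [20] and by Nonner and Sviridenko [16]. Segev also obtained one in continuous time [21]. These results concern relative errors far larger than our gap. Adelman and Klabjan studied the existence of optimal unrestricted policies in a more general model [1].

**Time-varying demand.** If the demand of every period is listed in the input, the problem is NP-complete [2] and has a constant-factor approximation [14]. There the demand sequence supplies the combinatorial structure. In our setting a commodity consists of two numbers.

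**Narrow computations.** Cai and Furst showed that polynomial space can be simulated by a long computation that retains little besides a clock [5]. Barrington, Lu, Miltersen, and Skyum showed that paths in narrow grids evaluate alternating formulas [3]. Göller and Lohrey used the conversion from residues to binary digits to prove PSPACE-hardness for systems that can only test divisibility [10]. Step 1 combines these three ideas.

**Unions of progressions.** By a theorem of Rogers, a union of residue classes with given moduli is smallest when the classes have a common point [11]. We need uniqueness of the minimizer, with a margin. This fails in general, and Lemma 4.2 proves it for our periods.

| Demand | Policies | Complexity |
|---|---|---|
| Listed for each period | Unrestricted | NP-complete [2] |
| Stationary | Fixed integer intervals | Strongly NP-hard [7] |
| Stationary | Fixed real intervals | Strongly NP-hard [23] |
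| Stationary | Unrestricted, discrete time | PSPACE-complete (Theorem 1.1) |
| Stationary | Unrestricted, continuous time | PSPACE-hard (Theorem 1.1) |

### 1.4 Organization

Section 2 introduces the problems and proves the upper bounds. Sections 3, 4, and 5 give one reduction each, and Section 6 assembles them.

## 2 Preliminaries

### 2.1 Joint Replenishment

An instance consists of a positive integer $K_0$ and positive integers $K_i,H_i$ for each commodity. Rational costs reduce to this case by clearing denominators. A *policy* gives each commodity an increasing sequence of order times that starts at $0$ and tends to infinity. As usual, an order arrives exactly when the stock runs out. If $t<t'$ are consecutive order times of commodity $i$, then $[t,t')$ is a *cycle*, and it costs $K_i+H_i(t'-t)^2$. A *joint order* is a time at which at least one commodity is ordered.

Let $\mathrm{cost}(\theta)$ be $K_0$ times the number of joint orders before $\theta$, plus the cost of all cycles that start before $\theta$. The *average cost* is $\limsup_{\theta\to\infty}\mathrm{cost}(\theta)/\theta$. In *discrete time* all order times are integers. In the *finite-horizon* problem, a horizon $\theta$ is given, the last cycle of every commodity ends at $\theta$, and the objective is $\mathrm{cost}(\theta)$.

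If $K_i=H_i\,ab$, then
$$K_i+H_ix^2=H_i(x-a)(x-b)+H_i(a+b)\,x. \tag{1}$$
The last term is proportional to the length of the cycle, so only the first term distinguishes between policies.

**Proposition 2.1.**

(a) *The discrete-time problem is in PSPACE, over an infinite or a finite horizon.*

(b) *For $0<\eta\le1$, restricting order times to multiples of $\eta$ increases the continuous-time optimum by a factor of at most $1+3\eta\max_iH_i$.*

*Proof.* (a) Splitting a cycle of length $x\ge2$ into two nearly equal parts saves at least $x-1$ in storage and costs at most $K_0+K_i$. So we may assume that all cycles have length at most $1+K_0+\max_iK_i$. Policies are then infinite walks in an exponentially large graph, whose vertices record the time since each commodity was last ordered. Any closed walk can be reached from the start by imitating its decisions. Hence the optimum is the least mean cost of a simple closed walk. Such a walk can be guessed one arc at a time, with counters of polynomial length, and Savitch's theorem applies. Over a finite horizon, guess the policy in the same way.

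(b) Round all order times down and remove empty cycles. The number of joint orders does not grow, and a cycle of length $x$ gets length at most $x+\eta$. Its cost grows by at most $3\eta H_i(1+x^2)\le3\eta H_i(K_i+H_ix^2)$. ∎

### 2.2 Gated Path

**Definition 2.2 (Gated Path).** An instance consists of positive integers $B,D$ in unary, a set $\mathcal C\subseteq\{0,\dots,D\}$ of *sites*, and a modulus $\ell_c$ for each site. Each $\ell_c$ is either $1$ or a prime that does not divide $B$. Put
$$A=B+1,\qquad M=A+B,\qquad n=|\mathcal C|,\qquad \Pi=\operatorname{lcm}_c\ell_c,\qquad \Lambda=M\Pi .$$
We require $n\ge2$ and $\ell_c=1$ for some $c$. A point $(u,d)\in\mathbb Z^2$ is *open* if $c=Au-Bd$ is a site and $\ell_c\mid u$. An *open path* is a sequence of open points with steps $(1,0)$ and $(0,1)$. The instance is *primitive* if for no integer $m\ge2$ is there a sequence of $M+1$ sites whose consecutive differences all lie in $\{mA,-mB\}$.

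Note that $M\ge3$ and $\gcd(B,\Lambda)=1$. The point $(u,d)$ has *day* $t=u+d$ and *hour* $y=u-d$. A step therefore advances the day by one and changes the hour by $\pm1$. We have
$$c=Mu-Bt=(My+t)/2. \tag{2}$$
*Week $k$* consists of the days $kM,\dots,kM+M-1$. Two points have the same value of $c$ exactly when they differ by a multiple of $(B,A)$. Adding $(B,A)$ advances the day by $M$ and lowers the hour by one.

### 2.3 Quantified Boolean formulas

It is PSPACE-complete to decide whether a formula $\Phi=\mathsf Q_Nx_N\cdots\mathsf Q_1x_1\,F(x_1,\dots,x_N)$ is true, where $F$ is a Boolean formula [22]. Let $p_1<\dots<p_N$ be the first $N$ primes. An *atom* is a condition $k\equiv a\pmod{p_i}$ on an integer $k$. Conversion from residues to binary has polynomial-time constructible circuits of logarithmic depth [4, 6]. We use this in the following form.

**Fact 2.3.** *In time polynomial in $N$, one can construct Boolean formulas over atoms that compute the binary digits of $k\bmod p_1\cdots p_N$.*

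A negated atom is a disjunction of atoms. So every formula over atoms can be rewritten, with polynomial overhead, using only binary $\wedge$ and $\vee$.

## 3 From QBF to Gated Path

**Theorem 3.1.** *From $\Phi$ one can compute in polynomial time a primitive Gated Path instance with the following properties. If $\Phi$ is true, there is a two-sided infinite open path whose sequence of sites has period $\Lambda$. If $\Phi$ is false, no open path has $2\Lambda$ steps.*

We first express $\Phi$ as a weekly program and then draw the program in the lattice. In this section $\Pi=p_1\cdots p_N\ge2^N$, which will agree with Definition 2.2.

### 3.1 A weekly program

A *program* is a list of instructions that act on *levels* $0,\dots,S$. It is executed once in each week $k$. There are two kinds of instructions.

- $\mathrm{Up}(s)$, for $0\le s<S$, sends level $s$ to $s+1$.
- $\mathrm{Down}(s;a,\ell)$, for $0<s<S$, sends level $s$ to $s-1$ if $k\equiv a\pmod\ell$. Here $\ell\in\{1,p_1,\dots,p_N\}$, and we write $\mathrm{Down}(s)$ when $\ell=1$.

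All other levels stay fixed. Every instruction is a nondecreasing map, and level $S$ is never left.

**Lemma 3.2.** *Let $\varphi$ be an $\{\wedge,\vee\}$-formula over atoms, of depth $h$. Let $0\le\alpha<\beta<S$ with $\beta-\alpha\ge h+1$. There is a program $\mathrm{Test}(\varphi;\alpha,\beta)$ of length $O(|\varphi|(\beta-\alpha))$ that sends all levels of $[\alpha,\beta]$ to $\alpha$ if $\varphi$ holds, and to $\beta$ otherwise. It fixes every other level.*

*Proof.* For the atom $k\equiv a\pmod\ell$, use $\mathrm{Up}(\alpha),\dots,\mathrm{Up}(\beta-1)$, followed by $\mathrm{Down}(\beta;a,\ell),\dots,\mathrm{Down}(\alpha+1;a,\ell)$. For $\varphi_1\vee\varphi_2$, use
$$\mathrm{Test}(\varphi_1;\alpha,\beta),\quad\mathrm{Test}(\varphi_2;\alpha+1,\beta),\quad\mathrm{Down}(\alpha+1).$$
If $\varphi_1$ holds, the first part reaches $\alpha$ and the rest leaves it there. Otherwise the first part reaches $\beta$, and the rest brings it to $\alpha$ exactly when $\varphi_2$ holds. Symmetrically, for $\varphi_1\wedge\varphi_2$ use $\mathrm{Test}(\varphi_1;\alpha,\beta)$, $\mathrm{Test}(\varphi_2;\alpha,\beta-1)$, $\mathrm{Up}(\beta-1)$. ∎

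Choose $\sigma$ at least two more than the depth of every condition below and of its negation. Put $S=(2N+2)\sigma+1$. For $-N-1\le a\le N+1$, let *checkpoint $a$* be the level $(a+N+1)\sigma$.

Let $\alpha<\beta$ be the levels of adjacent checkpoints. The program $\mathrm{Test}(\varphi;\alpha+1,\beta)$, $\mathrm{Down}(\alpha+1)$ moves $\beta$ to $\alpha$ exactly when $\varphi$ holds. The program $\mathrm{Test}(\neg\varphi;\alpha,\beta-1)$, $\mathrm{Up}(\beta-1)$ moves $\alpha$ to $\beta$ exactly when $\varphi$ holds. Neither has any other effect on checkpoints. Chaining these gives a command "if $\varphi$, move $a$ to $b$". When $\varphi$ holds, it sends every checkpoint between $a$ and $b$ to $b$. It changes no checkpoint in any other case.

Write $\bar k=k\bmod\Pi$, and let $x_1,\dots,x_N$ be the lowest $N$ binary digits of $\bar k$, least significant first. Put $g_j=-1$ if $\mathsf Q_j=\exists$ and $g_j=1$ otherwise. Negative checkpoints will mean "true". The program has the following parts, in this order.

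- *Reset.* If $k\equiv0\pmod{p_i}$ for all $i$, move $-N-1$ to $0$.
- *Stage $0$*, active if $\bar k<2^N$. If $F(x)$ holds, move $0$ to $-1$. If it fails, move $0$ to $1$.
- *Stage $j$*, for $j=1,\dots,N$, active if $\bar k<2^N$ and $2^{j-1}\mid\bar k+1$. Move $g_jj$ to $g_j(j+1)$. If $x_j=0$, move $-g_jj$ to $0$. If $x_j=1$, move $-g_jj$ to $-g_j(j+1)$.
- *Exit.* Execute $\mathrm{Up}(S-1)$.

By Fact 2.3, all conditions are formulas of polynomial size. Hence $S$ and the length of the program are polynomial. The reset ensures that every $p_i$ occurs in an instruction.

**Lemma 3.3.** *Start week $0$ at level $0$. After week $\Pi-1$, the level is $0$ if $\Phi$ is true and $S$ if $\Phi$ is false.*

*Proof.* Ignore the exit for the moment. The reset takes us to checkpoint $0$. A *batch of height $j$* is a set of $2^j$ consecutive weeks in $[0,2^N)$ that starts at a multiple of $2^j$. It fixes $x_{j+1},\dots,x_N$, and its *value* is the truth value of $\mathsf Q_jx_j\cdots\mathsf Q_1x_1F$.

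Consider the execution from stage $0$ of its first week to stage $j$ of its last week. No stage above $j$ is active during this execution, so all checkpoints $a$ with $|a|\ge j+1$ stay fixed. We claim that checkpoint $0$ goes to $-(j+1)$ if the value is true, and to $j+1$ otherwise.

This is clear for $j=0$. For $j\ge1$, the first half of the batch leads to $\pm j$ by induction, and stage $j$ is then executed with $x_j=0$. Checkpoint $g_jj$ means that the first half already decides the quantifier. It moves to $g_j(j+1)$ and remains there. Checkpoint $-g_jj$ returns to $0$, and the value of the batch is that of its second half. That half leads to $\pm j$, which stage $j$, now with $x_j=1$, moves to $\pm(j+1)$. This proves the claim.

For $j=N$, we end at checkpoint $-N-1$, which is level $0$, if $\Phi$ is true. If $\Phi$ is false, we end at checkpoint $N+1$, which is level $S-1$. No stage moves checkpoint $N+1$, so the exit has an effect only when $\Phi$ is false, and then it leads to level $S$. No stage is active in weeks $2^N,\dots,\Pi-1$. ∎

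### 3.2 Construction

We draw week $0$ in coordinates (day, hour). It consists of *segments* of even length, in which consecutive segments share their boundary day. On a boundary day the drawn hours are $4s$ for $0\le s<S$, and hour $4s$ represents level $s$. Days below are counted from the start of a segment. Put $w=4S^2$.

- An *idle pair* has length two, with the hours $4s+1$ on its middle day.
- The segment for $\mathrm{Up}(s)$ is two idle pairs, with the points $(2,4s+2)$ and $(3,4s+3)$ added and the point $(3,4s+1)$ removed.
- The segment for $\mathrm{Down}(s;a,\ell)$ is two idle pairs, with the points $(1,4s-1)$ and $(2,4s-2)$ added. The second of these is its *gate*.
- The *spread* has length $6w$ and consists of $S$ lanes. On day $2i$, lane $s$ is at hour $4s+2\min\{i,\ 3w-i,\ 2(S-1)s\}$. On an odd day, a lane takes the average of its two neighbouring hours if they differ, and their common value plus one otherwise.

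The week begins with $2w$ idle pairs and one spread. Then each instruction, in order, receives $2p_N+4$ days, which hold its segment and $p_N$ idle pairs. Let $B$ be the least prime such that all this has length at most $2B$, and fill up to day $2B=M-1$ with idle pairs. In particular $B>p_N$.

Placing one more idle pair before a gate raises its coordinate $u=(t+y)/2$ by one. We can therefore distribute the idle pairs so that the gate of $\mathrm{Down}(s;a,\ell)$ has $u\equiv-aB\pmod\ell$.

The sites are the values (2) of the drawn points. A gate gets the modulus of its instruction, and every other site gets modulus $1$. Drawn hours lie in $[0,w]$, so we may take $D=\lfloor M(w+1)/2\rfloor$.

In week $k$ the drawing is repeated $k$ hours lower. A gate then has first coordinate $u+kB$, so it is open exactly when $k\equiv a\pmod\ell$. All other drawn points are always open.

### 3.3 Completeness and soundness

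**Lemma 3.4.** *If $\Phi$ is true, there is a two-sided open path whose sites have period $\Lambda$. If $\Phi$ is false, no open path has $2\Lambda$ steps.*

*Proof.* We list the ways to cross each segment. An idle pair preserves the level. So does the spread, because its lanes are at least four hours apart on even days. So does the step between weeks, which must lead from hour $4s$ to hour $4s-1$.

In the segment for $\mathrm{Up}(s)$, a path from level $s$ must use the hours $4s,4s+1,\dots,4s+4$. It arrives at level $s+1$, or is stuck if $s=S-1$. In the segment for $\mathrm{Down}(s;a,\ell)$, a path from level $s$ can stay at its level. If the gate is open, it can also use the hours $4s,4s-1,\dots,4s-4$. In both segments, paths from other levels keep their level.

Thus a path can follow the program exactly, as long as the program stays below level $S$. Moreover, no segment lets a path end lower than the instruction prescribes. If $\Phi$ is true, Lemma 3.3 gives a path that returns to level $0$ after $\Pi$ weeks, and we repeat it in both directions.

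A path with $2\Lambda$ steps crosses $\Pi$ complete weeks that start at a multiple of $\Pi$. Since the instructions are nondecreasing, it stays at or above the execution that starts from level $0$. If $\Phi$ is false, that execution reaches level $S$, which is not drawn. ∎

### 3.4 Excluding dilations

**Lemma 3.5.** *The instance is primitive.*

*Proof.* Suppose that $M+1$ sites have differences in $\{mA,-mB\}$, with $m\ge2$. Then $mB\le D\le2wB$, so $m\le2w$. Lift the sites to drawn points, ignoring whether gates are open. Each step advances $m$ days and changes the hour by exactly $m$. The lifted sequence spans at least $2M$ days, so it crosses a complete week. Any $4w+1$ consecutive days of that week contain two consecutive points of the sequence.

In the initial idle pairs, all hours lie in an interval of length $4S-3$. Hence $m\le4S-3$. On days $w,\dots,5w$ of the spread, all hours have the form $4Ss$ or $4Ss+1$, up to the shift of the week. Hence $m\le1$ or $m\ge4S-1$, a contradiction. ∎

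*Proof of Theorem 3.1.* The drawing has polynomial size. Apply Lemmas 3.4 and 3.5. ∎

## 4 From Gated Path to a timetable

Fix a primitive instance and put $L=2\Lambda+D$ and $\varepsilon=1/(400ML)$. For an integer $q$ to be chosen, define the *deviation* of a length $x$ as
$$\delta(x)=q^2(x-B).$$
A length is *tight* if its deviation is within $\varepsilon$ of $A$ or of $-B$. It is *loose* if its deviation is at least $A+2$ or at most $-B-2$.

**Theorem 4.1.** *One can compute in polynomial time integers $q\ge800M^2L(n+2)\Pi$ and $Z\le2(n+2)\Pi q$, and rational periods $T_1,\dots,T_{n+2}$ with each $\Lambda/T_i$ a positive integer, such that the timetable $Q=\bigcup_iT_i\mathbb Z$ has the following properties.*

(a) *$Q$ has $Z$ points in $[0,\Lambda)$. For all real $\theta_i$, the set $\bigcup_i(\theta_i+T_i\mathbb Z)$ is a translate of $Q$ or has at least $Z+2\Lambda$ points in $[0,\Lambda)$.*

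(b) *Every difference of two points of $Q$ is tight or loose.*

(c) *If there is a two-sided open path whose sites have period $\Lambda$, then $Q$ contains a two-sided sequence $(x_t)$ with tight steps and $x_{t+\Lambda}=x_t+B\Lambda$.*

(d) *If $Q$ contains a sequence with $L$ consecutive tight steps, there is an open path with $L$ steps.*

### 4.1 The construction

Let $\tau=\Lambda\,(2D+2)!$. Since $2\le n\le D+1$, we have $\tau\ge4n^2\Lambda$. Two numbers $1+i\tau$ and $1+i'\tau$ with $0<|i-i'|\le2D+2$ are coprime. Indeed, a common prime factor cannot divide $\tau$, so it divides $i-i'$, which divides $\tau$.

**Private factors.** Assign the $2n$ numbers $1+\tau,\dots,1+2n\tau$ to the pairs $(c,b)\in\mathcal C\times\{1,2\}$, and call them $r_{c,b}$. Put $R_b=\prod_cr_{c,b}$.

**Denominators.** Put $E=\tau D$. By the Chinese remainder theorem, we can compute an integer $\nu\ge800M^2LER_1R_2$ of polynomial length such that $\Lambda\mid\nu$ and
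$$q_c:=1+\tau(\nu+c)\quad\text{is divisible by }r_{c,1}r_{c,2}\text{ for every site }c .$$
The $q_c$ are pairwise coprime, so $\gcd(q_c,R_b)=r_{c,b}$. All $q_c$ and $R_b$ are congruent to $1$ modulo $\Lambda$. Let $q=\min_cq_c$. Then $q\le q_c\le q+E\le2q$.

**Periods.** Each site $c$ gets the period $M\ell_c/q_c$. Two *anchors* get the periods $\Lambda/R_1$ and $\Lambda/R_2$. All these numbers have polynomial length.

### 4.2 The synchronous placement is forced

On the circle $\mathbb R/\Lambda\mathbb Z$, the progression of site $c$ is the subgroup $U_c$ of order $N_c=q_c\Pi/\ell_c$. The progression of anchor $b$ is the subgroup $W_b$ of order $R_b$. The circle has exactly one subgroup of each finite order. Intersections and sums of these subgroups correspond to $\gcd$ and $\operatorname{lcm}$, so they distribute over each other.

**Lemma 4.2.** *Property (a) holds, with*
$$Z=\Pi+R_1+R_2-2+\sum_c\bigl(N_c-\Pi/\ell_c-r_{c,1}-r_{c,2}+2\bigr).$$

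*Proof.* Let $U$ be the subgroup of order $\Pi$. It lies in $Q$ because some $\ell_c$ is $1$. The groups $U,W_1,W_2$ meet pairwise only in $0$. They meet $U_c$ in $\Pi/\ell_c$, $r_{c,1}$, and $r_{c,2}$ points respectively. Also $U_c\cap U_{c'}\subseteq U$ for $c\ne c'$. This gives the formula. With
$$Z_0=R_1+R_2+\sum_c(N_c-r_{c,1}-r_{c,2}),$$
it follows that $Z\le Z_0+2n$.

Now take arbitrary cosets $\theta_c+U_c$ and $\theta'_b+W_b$. Two cosets are either disjoint or meet in as many points as their subgroups do. The size of a union is at least the sum of the sizes minus the sum of all pairwise intersections. If some site coset misses some anchor coset, the union therefore has at least
$$Z_0+\tau-\tbinom n2\Pi-1\ \ge\ Z+\tau-2n^2\Pi\ \ge\ Z+2\Lambda$$
points.

Otherwise $\theta_c-\theta_b'\in U_c+W_b$ for all $c$ and $b$. Then $\theta'_1-\theta'_2\in U_c+W_1+W_2$ for all $c$. The $q_c$ are pairwise coprime and coprime to $\Pi$, and $\gcd_c(\Pi/\ell_c)=1$. Hence $\bigcap_cU_c=\{0\}$, and distributivity gives $\theta'_1-\theta'_2\in W_1+W_2$. So the anchor cosets meet, and after a translation we may take $\theta'_1=\theta'_2=0$. Now
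$$\theta_c\in(U_c+W_1)\cap(U_c+W_2)=U_c$$
for every $c$, and the union is $Q$. ∎

### 4.3 Tight and loose steps

Every point of $Q$ has the form $Mk/p$, where $k$ is an integer and $p$ is some $q_c$ or $R_b$. For two such points $x=Mk/p$ and $x'=Mk'/p'$, define
$$\Delta=pp'(x'-x-B).$$

**Lemma 4.3.** *If $p,p'$ are site denominators and $\Delta\in\{A,-B\}$, then $x'-x$ is tight. In every other case it is loose.*

*Proof.* Since $p\equiv p'\equiv1\pmod M$, the number $\Delta$ is an integer congruent to $-B$ modulo $M$. In particular it is nonzero. The deviation of $x'-x$ is $\Delta q^2/(pp')$. If $p$ or $p'$ equals $R_b$, its absolute value is at least $q/(2R_b)\ge M+2$, so the difference is loose.

For two site denominators,
$$1-\varepsilon/M\ \le\ 1-2E/q\ \le\ q^2/(pp')\ \le\ 1 .$$
If $\Delta\in\{A,-B\}$, the deviation is thus within $\varepsilon$ of $\Delta$. Otherwise $\Delta\ge A+M$ or $\Delta\le-B-M$. The deviation is then at least $A+M-2\varepsilon$ or at most $-B-M+2\varepsilon$, and $M\ge3$. ∎

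### 4.4 Completeness

**Lemma 4.4.** *Property (c) holds.*

*Proof.* Let the path have site $c$ and first coordinate $u$ on day $t$. Put
$$x_t=tB+\frac{\nu+c}{q_c}.$$
Modulo $\Lambda$, the integer $q_cx_t$ is congruent to $tB+c$, which equals $Mu$ by (2). Since $\ell_c\mid u$, it is divisible by $M\ell_c$. Hence $x_t$ belongs to the progression of $c$. If the next site is $c'$, then
$$\Delta=(\nu+c')q_c-(\nu+c)q_{c'}=c'-c\in\{A,-B\},$$
so the step is tight. Periodicity is inherited from the sites. ∎

### 4.5 Soundness

**Lemma 4.5.** *Property (d) holds.*

*Proof.* Let $x_0,\dots,x_L\in Q$ have tight steps. By Lemma 4.3, each $x_t$ lies in the progression of some site $c_t$. Write $\bar q_t=q_{c_t}$ and $z_t=x_t-tB=j_t/\bar q_t$, where $j_t$ is an integer. By the same lemma,
$$\Delta_t:=j_{t+1}\bar q_t-j_t\bar q_{t+1}\in\{A,-B\}.$$

*The points $(j_t,\bar q_t)$ are collinear.* Put $(e_t,f_t)=(j_{t+1}-j_t,\ \bar q_{t+1}-\bar q_t)$. Then $|f_t|\le E$ and $\Delta_t=\bar q_te_t-j_tf_t$. We have $f_t\neq0$, because $\bar q_t$ does not divide $\Delta_t$. Substituting $e_t=z_tf_t+\Delta_t/\bar q_t$ gives
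$$e_tf_{t+1}-e_{t+1}f_t=\frac{\Delta_t}{\bar q_t}f_{t+1}-\frac{\Delta_{t+1}}{\bar q_{t+1}}f_t-(z_{t+1}-z_t)f_tf_{t+1}.$$
Since $|z_{t+1}-z_t|\le M/q^2$, the right side has absolute value at most $2ME/q+ME^2/q^2<1$. The left side is an integer, so it is zero. Hence all $(e_t,f_t)$ are integer multiples of one vector $(\kappa,\mu)$ with coprime entries.

*The sites move by dilated steps.* The integer $\chi=\kappa\bar q_t-\mu j_t$ does not depend on $t$, and
$$(e_t,f_t)=(\Delta_t/\chi)\,(\kappa,\mu),$$
where $\Delta_t/\chi$ is an integer. If all $\Delta_t$ were equal, then $c_0,\dots,c_L$ would be strictly monotone, which is impossible because $L>D$. So $\chi$ divides both $A$ and $B$. After changing the sign of $(\kappa,\mu)$ if necessary, $\chi=1$.

Every $f_t$ is a multiple of $\tau$, so $\tau$ divides both $\mu A$ and $\mu B$. Thus $\mu=m\tau$ for an integer $m\ne0$, and
$$c_{t+1}-c_t=m\Delta_t .$$
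If $|m|\ge2$, the sequence $(c_t)$ or its reverse contradicts primitivity. If $m=-1$, replace $(x_t)$ by $(-x_{L-t})$. This sequence lies in the same progressions, has tight steps, and has $m=1$. So we may assume $m=1$.

*The gates are open.* Now $\kappa\bar q_t-\tau j_t=1$ and $\bar q_t\equiv1\pmod\tau$. Hence $\kappa=1+\tau s$ for an integer $s$, and $j_t=s\bar q_t+\nu+c_t$. Choose $t_0$ with $t_0B\equiv s\pmod\Lambda$. Then
$$\bar q_tx_t=j_t+tB\bar q_t\equiv c_t+(t+t_0)B\pmod\Lambda .$$
The left side is divisible by $M\ell_{c_t}$. Therefore $u_t=(c_t+(t+t_0)B)/M$ is an integer divisible by $\ell_{c_t}$. It increases by one when $\Delta_t=A$ and is unchanged when $\Delta_t=-B$. By (2), the points $(u_t,\ t+t_0-u_t)$ have sites $c_t$. They form an open path. ∎

*Proof of Theorem 4.1.* The bound on $q$ follows from $q>\nu$ and $E\ge(n+2)\Pi$. Each progression has at most $2q\Pi$ points in $[0,\Lambda)$, which bounds $Z$. The four properties are Lemmas 4.2 to 4.5. ∎

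## 5 From the timetable to Joint Replenishment

**Theorem 5.1.** *From the output of Theorem 4.1 one can compute in polynomial time a JRP instance with rational costs, a rational number $V_0$, and a positive integer $G$ with the following properties.*

(a) *If there is a two-sided open path whose sites have period $\Lambda$, some policy with all order times in $\frac1G\mathbb Z$ has average cost at most $V_0+1/(100BL)$.*

(b) *If no open path has $2\Lambda$ steps, every continuous-time policy has average cost at least $V_0+1/(4BL)$.*

### 5.1 Construction

Let $G\ge q^2/\varepsilon$ be a common multiple of the denominators of the $T_i$, of polynomial length. Put
$$\eta=\frac1G,\qquad \Omega=100M^2\Lambda,\qquad \Theta=\Omega BL,\qquad Y_0=\frac{M^2Z\Theta}{\Lambda},\qquad Y=Y_0+\Omega,$$
$$\xi=\frac{\eta^2}{16(n+2)\Theta},\qquad \Gamma=\frac{4Y}{\xi^2}.$$
The bounds on $q$ and $Z$ give $Z\le q^2/(400M^2L)$. Hence $Y\le M^2Bq^2/4+100M^3\Pi\le q^4/8$.

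The joint ordering cost is $K_0=M^2$, and there are $n+3$ commodities.

- For each period $T_i$ there is a *rigid* commodity with $H_i=\Gamma$ and $K_i=\Gamma T_i^2$. The *excess* of a cycle of length $x$ is $\Gamma(x-T_i)^2$.
- There is one *flexible* commodity, with $H_*=q^4$ and $K_*=q^4x_+x_-$, where $x_+=B+A/q^2$ and $x_-=B-B/q^2$. The *excess* of a cycle of length $x$ is
$$e(x)=q^4(x-x_+)(x-x_-)=(\delta(x)-A)(\delta(x)+B).$$

By (1), the cost of a cycle is its excess plus a fixed multiple of its length. These multiples add up to $\lambda=2\Gamma\sum_iT_i+q^4(x_++x_-)$. Set
$$V_0=\lambda+M^2Z/\Lambda .$$

We use three estimates, all immediate from the formula for $e$.

- **(E1)** Always $e(x)\ge-M^2/4$. If $e(x)<0$, then $x\ge B/2$.
- **(E2)** If $x$ is within $\eta$ of a tight length, then $|e(x)|\le2\varepsilon(M+2\varepsilon)\le1/(100L)$ and $B/2\le x\le2B$.
- **(E3)** If $x$ is within $\eta$ of a loose length, then $e(x)\ge1$.

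For the last two, note that changing $x$ by $\eta$ changes $\delta(x)$ by at most $\varepsilon$.

### 5.2 Completeness

**Lemma 5.2.** *Part (a) of Theorem 5.1 holds.*

*Proof.* Order each rigid commodity at the nonnegative multiples of its period. Order the flexible commodity at time $0$ and at the positive terms of the sequence from Theorem 4.1(c). The joint orders are exactly the nonnegative points of $Q$, and $Q\subseteq\eta\mathbb Z$. They cost $M^2Z/\Lambda$ per unit of time. Rigid cycles have excess zero. There are $1/B$ flexible cycles per unit of time, and by (E2) all but the first have excess at most $1/(100L)$. ∎

### 5.3 Soundness

Assume that no open path has $2\Lambda$ steps, and fix any policy. Divide time into *blocks* $[k\Theta,(k+1)\Theta)$. Call a rigid cycle *irregular* if its length differs from $T_i$ by more than $\xi$. Call a flexible cycle irregular if it is longer than $2B$. A block is *regular* if it meets no irregular cycle.

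We distribute the joint ordering costs and the excesses as *charges* to blocks. A joint order is charged to the block that contains it. The excess of a cycle that is not irregular is charged to the block in which the cycle starts. An irregular cycle is charged $Y$ to every block that it meets.

**Lemma 5.3.** *The excess of an irregular cycle is at least the total it is charged. Every block that is not regular has charge at least $Y$.*

*Proof.* A cycle of length $x$ meets at most $2+x/\Theta$ blocks. For an irregular rigid cycle, this number is at most $3+|x-T_i|/\Theta\le4(x-T_i)^2/\xi^2$, and the excess is $4Y(x-T_i)^2/\xi^2$. For an irregular flexible cycle, the number is at most $4(x-B)^2$, and the excess is at least
$$\delta(x)^2/2=q^4(x-B)^2/2\ge4Y(x-B)^2 .$$

The only negative charges come from flexible cycles. Each is at least $-M^2/4$ by (E1), and is offset by the joint order that starts the cycle. ∎

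**Lemma 5.4.** *For every regular block there are phases $\theta_i$, and a map $\rho$ that rounds down to a translate of $\eta\mathbb Z$, such that $Q'=\bigcup_i(\theta_i+T_i\mathbb Z)$ has the following properties. The map $\rho$ sends every rigid order in the block to a point of $Q'$. Every point of $Q'$ in the block, with at most one exception, arises in this way.*

*Proof.* Consider the cycles of rigid commodity $i$ that meet the block. They cover the block, and each has length at least $T_i-\xi\ge\eta/2$. So there are at most $4\Theta/\eta$ of them. Their endpoints are therefore within
$$\xi'=4\Theta\xi/\eta=\frac{\eta}{4(n+2)}$$
of consecutive terms of an exact progression with difference $T_i$.

Each of these $n+2$ exact progressions is a single point modulo $\eta$. Put the grid at the midpoint of a largest gap between these points. Every term of every progression is then at distance at least $2\xi'$ from the grid. So an order and its term lie in the same cell, and rounding gives exact progressions $\theta_i+T_i\mathbb Z$.

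Conversely, let $g\in Q'$ be such that the cell $[g,g+\eta)$ lies inside the block. This cell contains a term at distance at least $2\xi'$ from both ends of the block. That term corresponds to one of the endpoints above, which is an order in the same cell. At most one grid point in the block has a cell that extends beyond it. ∎

**Lemma 5.5.** *Every regular block has charge at least $Y_0+\Omega/4$.*

*Proof.* Let $Q'$ have $Z'$ points in $[0,\Lambda)$. Since $\Lambda\mid\Theta$, Lemma 5.4 shows that rigid commodities order at no fewer than $Z'\Theta/\Lambda-1$ distinct times in the block. Rigid excesses are nonnegative, so we ignore them.

Suppose first that $Q'$ is not a translate of $Q$. Then $Z'\ge Z+2\Lambda$ by Theorem 4.1(a). By (E1), at most $2\Theta/B+1$ flexible cycles with negative excess start in the block. The charge is at least
$$Y_0+M^2(2\Theta-1)-\tfrac{M^2}4\,(2\Theta/B+1)\ \ge\ Y_0+\Omega .$$

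Now suppose that $Q'$ is a translate of $Q$. The joint orders involving rigid commodities contribute at least $Y_0-M^2$. Call a flexible order *private* if no rigid commodity is ordered at the same time. Each private order in the block costs a further $M^2$. We credit half of this amount to each of the two flexible cycles next to it.

Call a flexible cycle *inner* if both of its endpoints lie in the block. The block is regular, so it has at least $\Theta/(2B)-2$ inner cycles. If neither endpoint of an inner cycle is private, then $\rho$ sends both to $Q'$ and changes the length by less than $\eta$. By Theorem 4.1(b), the rounded length is tight or loose. Call the cycle *good* if it has no private endpoint and its rounded length is tight.

An inner cycle that is not good contributes at least $1$. This follows from (E3) if it has no private endpoint. Otherwise its excess and its credit add up to at least $M^2/2-M^2/4\ge1$.

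By Theorem 4.1(d) and $L\ge2\Lambda$, no $L$ consecutive cycles are good. So the number of inner cycles that are not good is at least
$$\left\lfloor\frac{\Theta/(2B)-2}{L}\right\rfloor\ \ge\ \frac\Omega2-2 .$$
By (E2), there are at most $2\Theta/B$ good cycles, and their total excess is at least $-\Omega/50$. One further flexible cycle starts in the block, and its excess is at least $-M^2/4$. Altogether, the charge is at least
$$Y_0-M^2+\frac\Omega2-2-\frac\Omega{50}-\frac{M^2}4\ \ge\ Y_0+\frac\Omega4 ,$$
because $\Omega\ge100M^2$. ∎

*Proof of Theorem 5.1.* All parameters have polynomial length, and part (a) is Lemma 5.2. For part (b), let $k\ge1$. The cycles of a commodity that start before $k\Theta$ have total length at least $k\Theta$. Every cycle charged to one of the first $k$ blocks starts before $k\Theta$. Lemmas 5.3 and 5.5 therefore give
$$\mathrm{cost}(k\Theta)\ \ge\ \lambda k\Theta+k\Bigl(Y_0+\frac\Omega4\Bigr)\ =\ k\Theta\Bigl(V_0+\frac1{4BL}\Bigr). \tag{3}$$
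Divide by $k\Theta$ and let $k$ tend to infinity. ∎

## 6 The main theorem and its consequences

*Proof of Theorem 1.1.* Membership is Proposition 2.1(a). For hardness, apply Theorems 3.1, 4.1, and 5.1 to $\Phi$, and set $V=V_0+1/(8BL)$. If $\Phi$ is true, a policy on the grid $\frac1G\mathbb Z$ has average cost below $V$. If $\Phi$ is false, the continuous-time optimum exceeds $V$.

Take $1/G$ as the new unit of time. This divides every $H_i$ by $G^2$ and divides $V$ by $G$. Then clear denominators in the costs, scaling $V$ accordingly. The resulting instance has polynomial size. In both discrete and continuous time, its optimum is at most the bound exactly when $\Phi$ is true. ∎

*Proof of Corollary 1.2.* With such a family, one could guess a description and compare its cost with $V$. This would place a PSPACE-complete problem in NP. ∎

*Proof of Theorem 1.3.* (a) The ratio between the two bounds of Theorem 5.1 exceeds $1+2^{-p}$ for some polynomially large $p$, which proves hardness. For the upper bound, apply Proposition 2.1(b) with $\eta=2^{-p}/(12\max_iH_i)$. Then approximate the optimum on that grid by binary search, using Proposition 2.1(a).

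(b) Membership is again Proposition 2.1(a). For hardness, let $\beta=K_*+H_*(2B)^2$ and $k=\lceil\beta\rceil$. Use the horizon $k\Theta$ and the bound $k\Theta V$. Any finite-horizon policy extends to an infinite one by ordering every commodity at time $k\Theta$. So if $\Phi$ is false, (3) shows that the bound cannot be met.

If $\Phi$ is true, cut off the policy of Lemma 5.2 at time $k\Theta$. All rigid cycles remain exact. Only the first and last flexible cycles can fail to be tight, and each costs at most $\beta$. The total cost is at most
$$k\Theta V_0+k\Omega/100+2\beta\ \le\ k\Theta V_0+k\Omega/8\ =\ k\Theta V .$$
Rescale as in the proof of Theorem 1.1. ∎

## References

1. D. Adelman and D. Klabjan. Duality and existence of optimal policies in generalized joint replenishment. *Mathematics of Operations Research*, 2005.
2. E. Arkin, D. Joneja, and R. Roundy. Computational complexity of uncapacitated multi-echelon production planning problems. *Operations Research Letters*, 1989.
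3. D. A. M. Barrington, C.-J. Lu, P. B. Miltersen, and S. Skyum. Searching constant width mazes captures the AC⁰ hierarchy. *STACS*, 1998.
4. P. Beame, S. Cook, and H. J. Hoover. Log depth circuits for division and related problems. *SIAM Journal on Computing*, 1986.
5. J.-Y. Cai and M. Furst. PSPACE survives constant-width bottlenecks. *International Journal of Foundations of Computer Science*, 1991.
6. A. Chiu, G. Davida, and B. Litow. Division in logspace-uniform NC¹. *RAIRO Theoretical Informatics and Applications*, 2001.
7. T. Cohen-Hillel and L. Yedidsion. The periodic joint replenishment problem is strongly NP-hard. *Mathematics of Operations Research*, 2018.
8. M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
9. D. Fotakis, S. Kanellopoulos, G. Mitropoulos, A. Pagourtzis, C. Papadimitriou, C. Pergaminelis, and T. Tolias. Pinwheel Scheduling is PSPACE-complete. arXiv:2611.34869, 2026.
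10. S. Göller and M. Lohrey. Branching-time model checking of one-counter processes. *STACS*, 2010. arXiv:0909.1102.
11. H. Halberstam and K. F. Roth. *Sequences*, Chapter V. Oxford University Press, 1966.
12. F. W. Harris. How many parts to make at once. *Factory, The Magazine of Management*, 1913.
13. P. Jackson, W. Maxwell, and J. Muckstadt. The joint replenishment problem with a powers-of-two restriction. *IIE Transactions*, 1985.
14. R. Levi, R. Roundy, and D. Shmoys. Primal-dual algorithms for deterministic inventory problems. *Mathematics of Operations Research*, 2006.
15. J. Muckstadt and R. Roundy. Analysis of multistage production systems. In *Handbooks in Operations Research and Management Science*, volume 4, 1993.
16. T. Nonner and M. Sviridenko. An efficient polynomial-time approximation scheme for the joint replenishment problem. *IPCO*, 2013.
17. R. Roundy. 98%-effective integer-ratio lot-sizing for one-warehouse multi-retailer systems. *Management Science*, 1985.
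18. A. S. Schulz and C. Telha. Approximation algorithms and hardness results for the joint replenishment problem with constant demands. *ESA*, 2011.
19. A. S. Schulz and C. Telha. Integer factorization: why two-item joint replenishment is hard. *Operations Research*, 2024.
20. D. Segev. An approximate dynamic-programming approach to the joint replenishment problem. *Mathematics of Operations Research*, 2014.
21. D. Segev. The continuous-time joint replenishment problem: ε-optimal policies via pairwise alignment. arXiv preprint, 2023.
22. L. Stockmeyer and A. Meyer. Word problems requiring exponential time. *STOC*, 1973.
23. A. Tuisov and L. Yedidsion. The continuous joint replenishment problem is strongly NP-hard. arXiv preprint, 2020.

## Appendix A: Notation and parameters

For background on the cost model see [12, 15], and for the complexity classes see [8].

| Symbol | Meaning |
|---|---|
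| $K_0,\ K_i,\ H_i$ | joint ordering cost, individual ordering cost, holding coefficient |
| $A,\ -B,\ M$ | the two steps between sites, and the length $A+B$ of a week |
| $\mathcal C,\ n,\ D$ | the sites, their number, and an upper bound on them |
| $\ell_c,\ \Pi,\ \Lambda$ | gate moduli, their least common multiple, and $M\Pi$ |
| $q_c,\ q$ | site denominators and their minimum |
| $r_{c,b},\ R_b$ | private factors and anchor denominators |
| $Q,\ Z$ | the timetable and its number of points in $[0,\Lambda)$ |
| $L,\ \varepsilon$ | length of a decoded sequence and tolerance of a tight step |
| $\Theta,\ \Omega$ | length of a block and scale of the gap within it |
| $\eta,\ \xi,\ \Gamma$ | grid width, tolerance of a rigid cycle, and rigid holding coefficient |
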